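\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Nontrivial $n$-harmonic maps via oscillation]{Existence of nontrivial $n$-harmonic maps via normalization of the oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martino, Mazowiecka and Schikorra proved that a closed manifold $\n$ with $\pi_{n+k}(\n)\neq\{0\}$, where $n\ge3$ and $k\ge0$, admits a nontrivial $n$-harmonic map $\Sp^n\to\n$ of class $C^{1,\alpha}$. We give a short proof. We rescale min-max $p$-harmonic maps so as to normalize their oscillation rather than their energy. The limit $p\to n^+$ then requires only two elementary test functions, and no $\varepsilon$-regularity theorem.
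\end{abstract}

\maketitle

\section{Introduction}
Let $\n\subset\R^N$ be a smooth closed manifold with second fundamental form $A$. A map $u\in W^{1,p}(\Sp^n,\n)$ is \emph{$p$-harmonic} if it is critical for the energy
\[
 \E_p(u)\coloneqq\int_{\Sp^n}|\nabla u|^p,
\]
that is, if it is a weak solution of
\begin{equation}\label{eq:pharm}
 -\Div(|\nabla u|^{p-2}\nabla u)=|\nabla u|^{p-2}A(u)[\nabla u,\nabla u].
\end{equation}
This note gives a simpler proof of the following theorem of Martino, Mazowiecka and Schikorra \cite[Theorem 1.1]{MMS} on the conformally invariant case $p=n$.

\begin{theorem}\label{th:main}
Let $n\ge3$, and suppose that $\pi_{n+k}(\n)\neq\{0\}$ for some $k\ge0$. Then there is a nonconstant $n$-harmonic map $\Sp^n\to\n$ of class $C^{1,\alpha}$ for some $\alpha>0$.
\end{theorem}

The analogous statement for $n=2$ is due to Sacks and Uhlenbeck \cite{SU}. For $k=0$ one can minimize the energy; see \cite{KNT}. For general $k$, Di Matteo and Lamm \cite{DML} treated $n=3$, and homogeneous targets in every dimension.

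Following the scheme of \cite{SU}, the proof in \cite{MMS} constructs $p$-harmonic maps for $p>n$ by min-max and lets $p\to n^+$. Its core is an $\varepsilon$-regularity theorem, uniform in $p$, for balls of small $n$-energy. That theorem rests on the Iwaniec--Sbordone stability estimate \cite{IS} and on the higher-order Calder\'on--Zygmund estimates of \cite{BDW}. The proof also needs a uniform lower bound on the min-max levels, obtained by harmonic extension, and an analysis of the points where the energy concentrates.

We keep the approximation and remove all of these steps by measuring \emph{oscillation} instead of energy. There is a $\delta=\delta(\n)>0$ such that, where $u$ oscillates by at most $\delta$, the right-hand side of \eqref{eq:pharm} can be absorbed after testing with $u$ minus a constant. In particular, a nonconstant $p$-harmonic map on $\Sp^n$ oscillates by more than $\delta$. We magnify it at the scale where its modulus of continuity equals $\delta$. The new map oscillates by at most $\delta$ on every unit ball, which gives equicontinuity by the same absorption. It oscillates by at least $\delta$ on a fixed ball, so the limit is not constant. It does not matter whether a bubble forms, or whether $k=0$.

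The individual devices are classical. The rescaling is a derivative-free variant of the blow-up at a maximum of the gradient in \cite{SU}; compare also the normal family criterion for quasiregular maps in \cite{Min}. Equicontinuity comes from Widman's hole-filling \cite{W}, used under a smallness condition on the solution as in \cite{HW}. Upgrading uniform convergence to convergence of gradients is a standard weak convergence argument, in the spirit of \cite{E}. The point of this note is that together they suffice.

\medskip
\noindent{\bf Outline.} Section~\ref{s:prelim} constructs the $p$-harmonic maps. Section~\ref{s:comp} proves compactness under small oscillation. Section~\ref{s:main} carries out the rescaling. Besides textbook facts, we quote the minimax principle, the $C^{1,\alpha}$-regularity of continuous $n$-harmonic maps, and the removability of point singularities. All three are also used in \cite{MMS}. The last two are applied only to the limit map, after it has been shown to be nonconstant, continuous and $n$-harmonic on $\R^n$, with finite energy.

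\medskip
\noindent{\bf Notation.} We write $B(x,r)$ for open balls in $\R^n$, and $\osc_E u\coloneqq\sup_{x,y\in E}|u(x)-u(y)|$. Maps in $W^{1,p}$ with $p>n$ are identified with their continuous representatives. We fix $\delta>0$ so small that
\begin{equation}\label{eq:delta}
 |A(y)[\xi,\xi]|\le\frac{1}{2\delta}|\xi|^2\qquad\text{for all } y\in\n,\ \xi\in T_y\n,
\end{equation}
and that the nearest point projection onto $\n$ is defined and continuous on the closed $\delta$-neighbourhood of $\n$. Projecting line segments, we see that two continuous maps into $\n$ at uniform distance at most $\delta$ are homotopic.

Let $a$ be a positive continuous function on $\Sp^n$ or on an open subset of $\R^n$. We call an $\n$-valued map $u\in W^{1,p}_{\loc}$ \emph{$p$-harmonic with weight $a$} if
\begin{equation}\label{eq:weak}
 \int a\,|\nabla u|^{p-2}\bigl(\nabla u\cdot\nabla\varphi-A(u)[\nabla u,\nabla u]\cdot\varphi\bigr)=0
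\end{equation}
for all $\R^N$-valued $\varphi\in C_c^\infty$. By mollification, \eqref{eq:weak} then holds for all continuous, compactly supported $\varphi\in W^{1,p}$. The case $a=1$ is \eqref{eq:pharm}. We will twice use the convexity inequality
\begin{equation}\label{eq:convex}
 |\xi|^p\le|\zeta|^p+p\,|\xi|^{p-2}\xi\cdot(\xi-\zeta).
\end{equation}

\section{Preliminaries: Min-max for \texorpdfstring{$p>n$}{p>n}}\label{s:prelim}
Assume that $\pi_{n+k}(\n)\neq\{0\}$. Let $p\in(n,n+1]$, let $X_p\coloneqq W^{1,p}(\Sp^n,\n)$, and let $D$ be the closed unit ball of $\R^k$ (a point if $k=0$). A \emph{sweepout} is a continuous map $\Phi\colon D\to X_p$, $t\mapsto\Phi_t$, such that $\Phi_t$ is a constant map whenever $|t|=1$. Since $W^{1,p}$ embeds into $C^0$, a sweepout defines a continuous map $f_\Phi\colon\Sp^{n+k}\to\n$ by
\begin{equation}\label{eq:sweep}
 f_\Phi\bigl(\sqrt{1-|t|^2}\,x,\,t\bigr)=\Phi_t(x),\qquad x\in\Sp^n,\ t\in D.
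\end{equation}
Let $\Gamma_p$ be the set of sweepouts for which $f_\Phi$ is not null-homotopic, and set
\[
 \beta_p\coloneqq\inf_{\Phi\in\Gamma_p}\ \max_{t\in D}\ \E_p(\Phi_t).
\]

\begin{lemma}\label{la:level}
There is a $\Lambda<\infty$ such that $0<\beta_p\le\Lambda$ for all $p\in(n,n+1]$.
\end{lemma}

\begin{proof}
Take a smooth map $f\colon\Sp^{n+k}\to\n$ that is not null-homotopic. Through \eqref{eq:sweep} it defines a $\Phi\in\Gamma_p$ with $f_\Phi=f$ and $|\nabla\Phi_t|\le\|\nabla f\|_{L^\infty}$. Hence $\beta_p\le\Lambda\coloneqq|\Sp^n|(1+\|\nabla f\|_{L^\infty})^{n+1}$.

Now let $\Phi\in\Gamma_p$ be arbitrary and fix $e\in\Sp^n$. The map $\Sp^{n+k}\ni(y,t)\mapsto\Phi_t(e)$ factors through $D$, so it is null-homotopic. Its uniform distance from $f_\Phi$ therefore exceeds $\delta$. Thus for some $t$, by Morrey's inequality,
\[
 \delta<\osc_{\Sp^n}\Phi_t\le C(n,p)\,\E_p(\Phi_t)^{1/p}.
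\]
This shows that $\beta_p>0$.
\end{proof}

This lower bound degenerates as $p\to n^+$, which will do no harm.

\begin{theorem}\label{th:minmax}
For every $p\in(n,n+1]$ there is a $p$-harmonic map $u_p\in X_p$ with
\[
 \E_p(u_p)=\beta_p\le\Lambda\qquad\text{and}\qquad\osc_{\Sp^n}u_p>\delta.
\]
\end{theorem}

\begin{proof}
We use Palais' minimax principle \cite[Chapter II, Theorem 4.2]{S}: let $E$ be a $C^1$ function satisfying the Palais--Smale condition on a complete smooth Finsler manifold $X$. Let $\mathcal F$ be a family of subsets of $X$ that is invariant under all continuous deformations of $X$ which start at the identity and do not increase $E$. Then $\inf_{F\in\mathcal F}\sup_FE$, if finite, is a critical value of $E$.

As $p>n$, the set $X_p$ is a smooth closed submanifold of $W^{1,p}(\Sp^n,\R^N)$, hence a complete Finsler manifold, and $\E_p$ is $C^1$. Let $P(y)$ be the orthogonal projection onto $T_y\n$. The tangent vectors at $u\in X_p$ are the maps $P(u)\varphi$ with $\varphi\in W^{1,p}(\Sp^n,\R^N)$, and $\frac1p\,d\E_p(u)[P(u)\varphi]$ is the left-hand side of \eqref{eq:weak} with $a=1$.

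To check the Palais--Smale condition, let $\E_p(u_i)$ be bounded and $\|d\E_p(u_i)\|\to0$. Along a subsequence, $u_i\to u$ uniformly and weakly in $W^{1,p}$. The tangent vectors $P(u_i)(u_i-u)$ are bounded in $W^{1,p}$, so
\[
 \int_{\Sp^n}|\nabla u_i|^{p-2}\nabla u_i\cdot\nabla(u_i-u)\le o(1)+\frac{1}{2\delta}\,\E_p(u_i)\,\|u_i-u\|_{L^\infty}=o(1).
\]
By \eqref{eq:convex} we get $\limsup_i\E_p(u_i)\le\E_p(u)$. Since $L^p$ is uniformly convex, $u_i\to u$ in $W^{1,p}$.

A deformation that does not increase $\E_p$ sends constant maps to constant maps. It therefore sends sweepouts to sweepouts, and changes $f_\Phi$ by a homotopy. So the principle applies to $\mathcal F=\{\Phi(D):\Phi\in\Gamma_p\}$ and gives a $p$-harmonic map $u_p$ of energy $\beta_p$. Testing \eqref{eq:weak} with $u_p-u_p(e)$, for any $e\in\Sp^n$, and using \eqref{eq:delta}, we find
\[
 \beta_p\le\frac{\beta_p}{2\delta}\,\osc_{\Sp^n}u_p .
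\]
As $\beta_p>0$, the oscillation is at least $2\delta$.
\end{proof}

\section{A small-oscillation compactness theorem}\label{s:comp}
The next theorem takes the place of $\varepsilon$-regularity. The energy is assumed bounded, but not small.

\begin{theorem}\label{th:comp}
Let $p_j\in(n,n+1]$ tend to $n$, and let $a_j\ge1$ be continuous functions on $\R^n$ that tend to $1$ locally uniformly. Let $v_j\colon\R^n\to\n$ be $p_j$-harmonic with weight $a_j$, and assume that
\[
 \int_{\R^n}a_j|\nabla v_j|^{p_j}\le M\qquad\text{and}\qquad\osc_{B(x,1)}v_j\le\delta\quad\text{for all }x\in\R^n.
\]
Then a subsequence converges locally uniformly to a continuous $n$-harmonic map $v\colon\R^n\to\n$ with $\int_{\R^n}|\nabla v|^n\le M$.
\end{theorem}

Equicontinuity follows from a classical estimate. We include its proof to show that the constants do not depend on $p$.

\begin{lemma}[Hole-filling]\label{la:hole}
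There are $\gamma\in(0,1)$ and $C$, depending only on $n$, with the following property. Let $p\in(n,n+1]$, and let $v\in W^{1,p}(B(x_0,1),\n)$ be $p$-harmonic with a weight $1\le a\le2$. If $\osc_{B(x_0,1)}v\le\delta$, then
\[
 \osc_{B(x_0,\rho)}v\le C\rho^\gamma\,\|\nabla v\|_{L^p(B(x_0,1))}\qquad\text{for }0<\rho\le\tfrac12.
\]
\end{lemma}

\begin{proof}
Let $x\in B(x_0,\frac12)$ and $\rho\le\frac14$, and let $c$ be the mean of $v$ over the annulus $U\coloneqq B(x,2\rho)\setminus\overline{B(x,\rho)}$. Choose $0\le\eta\in C_c^\infty(B(x,2\rho))$ with $\eta=1$ on $B(x,\rho)$ and $|\nabla\eta|\le2/\rho$. We test \eqref{eq:weak} with $\eta(v-c)$. Since $|v-c|\le\delta$, inequality \eqref{eq:delta} gives
\[
 \int a\eta|\nabla v|^p\le\frac12\int a\eta|\nabla v|^p+\frac4\rho\int_U|\nabla v|^{p-1}|v-c|.
\]
The Poincar\'e inequality $\|v-c\|_{L^p(U)}\le C\rho\|\nabla v\|_{L^p(U)}$ holds with $C=C(n)$. Indeed, after scaling to $\rho=1$ it follows from H\"older's inequality and $\|v-c\|_{L^{n+1}(U)}\le C\|\nabla v\|_{L^n(U)}$. Absorbing the first term on the right and applying H\"older's inequality to the second, we obtain
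\[
 \int_{B(x,\rho)}|\nabla v|^p\le C_0\int_U|\nabla v|^p,\qquad C_0=C_0(n)\ge1.
\]
Add $C_0\int_{B(x,\rho)}|\nabla v|^p$ to both sides and define $\gamma$ by $2^{-(n+1)\gamma}=C_0/(C_0+1)$. As $p\le n+1$,
\[
 \|\nabla v\|_{L^p(B(x,\rho))}\le2^{-\gamma}\,\|\nabla v\|_{L^p(B(x,2\rho))}.
\]
Iteration yields $\|\nabla v\|_{L^p(B(x,\rho))}\le(4\rho)^\gamma\|\nabla v\|_{L^p(B(x_0,1))}$ for all $\rho\le\frac12$. Since $p\ge n$, H\"older's inequality then gives
\[
 \int_{B(x,\rho)}|\nabla v|\le C\rho^{n-1+\gamma}\,\|\nabla v\|_{L^p(B(x_0,1))}\qquad\text{for }x\in B(x_0,\tfrac12),\ \rho\le\tfrac12.
\]
The claim follows from Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
We have $\|\nabla v_j\|_{L^{p_j}(\R^n)}\le1+M$, and on each bounded set $a_j\le2$ for large $j$. By Lemma~\ref{la:hole} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a continuous map $v\colon\R^n\to\n$. Young's inequality gives
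\begin{equation}\label{eq:young}
 |\nabla v_j|^n\le|\nabla v_j|^{p_j}+(p_j-n).
\end{equation}
Hence $\nabla v_j\rightharpoonup\nabla v$ weakly in $L^n_{\loc}$, and $\int_{\R^n}|\nabla v|^n\le M$.

Next we show that no energy is lost locally. Fix $0\le\eta\in C_c^\infty(\R^n)$. As $v$ is not known to lie in $W^{1,p_j}_{\loc}$, we compare $v_j$ with an arbitrary $w\in C^\infty(\R^n,\R^N)$. Testing the equation of $v_j$ with $\eta(v_j-w)$ gives
\[
\begin{split}
 \int a_j\eta|\nabla v_j|^{p_j-2}\nabla v_j\cdot\nabla(v_j-w)
 &\le\int a_j\Bigl(|\nabla\eta|\,|\nabla v_j|^{p_j-1}+\frac{\eta}{2\delta}|\nabla v_j|^{p_j}\Bigr)|v_j-w|\\
 &\le C\,\|v_j-w\|_{L^\infty(\supp\eta)},
\end{split}
\]
with $C$ independent of $j$ and $w$. By \eqref{eq:convex},
\[
 \limsup_{j\to\infty}\int\eta|\nabla v_j|^{p_j}\le\int\eta|\nabla w|^n+nC\,\|v-w\|_{L^\infty(\supp\eta)}.
\]
Let $w$ run through mollifications of $v$. These converge to $v$ locally uniformly and in $W^{1,n}_{\loc}$, so the right-hand side tends to $\int\eta|\nabla v|^n$. On the other hand, $\int\eta|\nabla v|^n\le\liminf_j\int\eta|\nabla v_j|^n$ by weak lower semicontinuity. Together with \eqref{eq:young}, this proves
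\begin{equation}\label{eq:noloss}
 \lim_{j\to\infty}\int\eta|\nabla v_j|^{p_j}=\lim_{j\to\infty}\int\eta|\nabla v_j|^n=\int\eta|\nabla v|^n.
\end{equation}
By uniform convexity, $\nabla v_j\to\nabla v$ strongly in $L^n(\eta\,dx)$. As $\eta$ is arbitrary, we may pass to a subsequence along which $\nabla v_j\to\nabla v$ almost everywhere.

Finally, let $\varphi\in C_c^\infty(\R^n,\R^N)$ and take $\eta=1$ on $\supp\varphi$. The integrands in \eqref{eq:weak} for $(v_j,p_j,a_j)$ converge almost everywhere to the integrand for $(v,n,1)$. They are dominated by the functions $C\eta(1+|\nabla v_j|^{p_j})$. These converge to $C\eta(1+|\nabla v|^n)$ almost everywhere and, by \eqref{eq:noloss}, in integral. The generalized dominated convergence theorem shows that $v$ is $n$-harmonic.
\end{proof}

\section{Conclusion: Proof of Theorem~\ref{th:main}}\label{s:main}
In the last step we use two known facts about the fixed exponent $n\ge3$.
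\begin{itemize}
 \item[(A)] A continuous $n$-harmonic map from an open subset of $\R^n$ into $\n$ is locally of class $C^{1,\alpha}$ for some $\alpha>0$. This is \cite[Theorem 1.2]{FR}, applied on small balls; see also \cite[Section 3]{HL}.
 \item[(B)] An $n$-harmonic map in $C^1(B(0,1)\setminus\{0\},\n)$ with finite $n$-energy extends to an $n$-harmonic map in $C^1(B(0,1),\n)$. This is the main theorem of \cite{DF}, applied on a small ball about $0$; see also \cite[Theorem 5.1]{MY}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $p_j\coloneqq n+1/j$, and let $u_j\coloneqq u_{p_j}$ be given by Theorem~\ref{th:minmax}.

\smallskip
\textsc{Step 1:} \emph{Choice of the scale.} The modulus of continuity
\[
 m_j(s)\coloneqq\max\bigl\{|u_j(y)-u_j(y')|:\ \dist_{\Sp^n}(y,y')\le s\bigr\}
\]
is continuous, with $m_j(0)=0$ and $m_j(\pi)>\delta$. Choose $r_j\in(0,\pi/4)$ with $m_j(4r_j)=\delta$, and points $y_j,y_j'$ that attain this maximum. Both lie within distance $2r_j$ of their geodesic midpoint $z_j$.

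Let $\sigma_j\colon\R^n\to\Sp^n\setminus\{-z_j\}$ be an inverse stereographic projection with $\sigma_j(0)=z_j$, and set
\[
 \tau_j(x)\coloneqq\sigma_j(r_jx),\qquad v_j\coloneqq u_j\circ\tau_j.
\]
The map $\tau_j$ is conformal and stretches lengths by the factor
\[
 \lambda_j(x)=\frac{2r_j}{1+r_j^2|x|^2}\le2r_j.
\]
So it sends every unit ball to a set of diameter at most $4r_j$. It sends $B(0,2)$ onto the geodesic ball about $z_j$ of radius $2\arctan(2r_j)>2r_j$, which contains $y_j$ and $y_j'$. Therefore
\begin{equation}\label{eq:normal}
 \osc_{B(x,1)}v_j\le\delta\le\osc_{B(0,2)}v_j\qquad\text{for all }x\in\R^n.
\end{equation}

\smallskip
\textsc{Step 2:} \emph{Passage to the limit.} The change of variables $\tau_j$ introduces the factor $\lambda_j^{n-p_j}$ into the energy and into both terms of \eqref{eq:weak}. We have $\lambda_j^{n-p_j}=(2r_j)^{n-p_j}a_j$, where
\[
 a_j(x)\coloneqq(1+r_j^2|x|^2)^{1/j}.
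\]
Hence $v_j$ is $p_j$-harmonic with weight $a_j$. Since $r_j<1$, the weights $a_j\ge1$ tend to $1$ locally uniformly, and
\[
 \int_{\R^n}a_j|\nabla v_j|^{p_j}=(2r_j)^{1/j}\,\E_{p_j}(u_j)\le2\Lambda.
\]
By the first inequality in \eqref{eq:normal}, Theorem~\ref{th:comp} applies. A subsequence of $(v_j)$ thus converges locally uniformly to a continuous $n$-harmonic map $v\colon\R^n\to\n$ of finite energy. By the second inequality in \eqref{eq:normal}, $v$ is not constant.

\smallskip
\textsc{Step 3:} \emph{Return to the sphere.} By (A), $v$ is of class $C^1$. By conformal invariance, $\hat v(x)\coloneqq v(x/|x|^2)$ is a $C^1$ $n$-harmonic map of finite energy on $\R^n\setminus\{0\}$. By (B), it extends to a $C^1$ $n$-harmonic map on $\R^n$. Now $v$ and $\hat v$ are the expressions, in two stereographic charts, of one nonconstant $n$-harmonic map $\Sp^n\to\n$. By (A) and the compactness of $\Sp^n$, this map is of class $C^{1,\alpha}$ for some $\alpha>0$.
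\end{proof}

\end{document}
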